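\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\fRN}{f_{\rm RN}}

\begin{document}

\begin{center}
{\Large\bf Holographic superconductors at all temperatures}\\[2mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider holographic superconductors defined by three couplings $G,U,J$ of a real scalar, with full back reaction. Assuming a quadratic bound on the potential, and with no growth restriction on $G$ or $J$, we prove that at every positive temperature the free energy of planar configurations is minimized by a regular black brane. There is a single critical temperature. The minimum is the Reissner--Nordstr\"om brane above it and has nodeless scalar hair at every temperature below it. We prove that a nonlinear coupling in the potential has a sharp threshold between first-order and continuous transitions, and we determine the exponents beyond the threshold. For the model of Hartnoll, Herzog and Horowitz we prove that the condensed phase dominates down to arbitrarily low temperature for every charge $q$, and that the transition is second order for $q\ge4$.
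\end{abstract}

\tableofcontents

\section{Introduction}

In a holographic superconductor, the low-temperature state of the boundary theory is dual to a charged black brane with scalar hair \cite{Gubser,HHH}. Extending \cite{Franco}, Aprile and Russo \cite{AR} introduced the general two-derivative model of this kind, which depends on three functions $G(\eta)$, $U(\eta)$, $J(\eta)$. They studied three examples numerically and made four conjectures:
\begin{enumerate}
\item Models that are even in $\eta$ have a range of parameters with a second-order, mean field transition.
\item The temperature of such a transition is fixed by the quadratic terms of the couplings.
\item Cubic terms can change the exponents, and higher terms then do not.
\item Non-integer powers give exponents that vary with the parameters.
\end{enumerate}

The exponents were later derived by expanding around the critical point in the probe limit \cite{AFRR,Herzog,Zeng}. Back reaction has been included numerically \cite{PanWang} and in perturbation theory, which also reveals multicritical points \cite{LiuLyu}. Zheng \cite{Zheng} gave the first rigorous construction of back-reacted solutions. These are spherical black holes of the minimally coupled theory, with small hair, that bifurcate from Reissner--Nordstr\"om--AdS (RN). In the probe limit, Yu \cite{Yu} showed that a nodeless condensate of the Abelian Higgs model is the global minimum of the free energy, and found it in closed form at a special coupling.

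An expansion around the critical point cannot show that the hairy solution persists at low temperature. Nor can it exclude a return of the normal phase, or a distant branch that takes over first. To our knowledge, these questions have been addressed with back reaction only numerically, even for the original model of Hartnoll, Herzog and Horowitz (HHH) \cite{HHH}.

Here we treat them by minimizing the free energy directly, with no small parameter. That static black holes extremize the mass is a classical observation \cite{SW}, and our lower bound on the mass is a version of the superpotential argument of \cite{BT}. The infimum of the mass at fixed horizon radius also appears in \cite{MaxEnt}, for a neutral scalar and spherical horizons. We add two ingredients. The first is an estimate showing that positive temperature prevents a minimizing sequence from degenerating. The second is a concavity property of the minimum, which gives the phase diagram. The values of the exponents that we obtain are known; what we prove is that they describe the global minimum of the back-reacted theory.

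The plan is the following. Section 2 defines the models and the free energy functional. Section 3 states and proves the general results, and section 4 applies them to specific models. Section 5 treats the conductivity and section 6 lists what remains open. Two appendices contain the remaining estimates.

\section{Free energy of the general model}

\subsection{The couplings}

We work in $3+1$ dimensions with $L=16\pi G_N=1$. The Lagrangian of \cite{AR} is
\be
\mathcal L=R-\tfrac14G(\eta)F^2+6U(\eta)-\tfrac12(\partial\eta)^2-\tfrac12J(\eta)A^2 .
\ee
We take $G,U,J$ to be even $C^2$ functions. Models defined for $\eta\ge0$ are included by even extension. We assume $G>0$ and $J=j^2$, where $j$ is odd, $C^1$, and positive for $\eta>0$. At small $\eta$ we require $U(0)=1$ and
\be\label{small}
G=1+c\eta^2+O(|\eta|^\alpha),\quad
U_\eta=-\frac{m^2}{6}\eta+O(|\eta|^{\alpha-1}),\quad
j=q\eta+O(|\eta|^{\alpha-1}),
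\ee
with $q\geq0$ and some $\alpha\in(2,4]$. The only condition at large $\eta$ is
\be\label{Ubound}
U(\eta)\le 1+u\eta^2\qquad\text{for some } 0\le u<\tfrac3{16}.
\ee
This says that the potential $-6U$ lies above that of a free field satisfying the strict Breitenlohner--Freedman bound. In particular $m^2>-9/4$. We call such models \emph{admissible}.

The HHH model is $G=1$, $U=1+\eta^2/6$, $J=q^2\eta^2$ with $q>0$, and it is admissible. So are the three examples of \cite{AR} (with $b\ge0$) and the models of \cite{Franco} with positive $J$. The M-theory model of \cite{GSW} is also admissible, since its potential obeys $U_{\eta\eta}=(1+3\cosh\eta-2\cosh^2\eta)/6\le1/3$.

\subsection{Black branes and configurations}

Take $ds^2=-g\sigma^2dt^2+dr^2/g+r^2d\vec x^{\,2}$, $A=\phi(r)\,dt$ and $\eta=\eta(r)$, so that $\sigma=e^{-\chi/2}$ in the notation of \cite{AR}. Put $S=rg\sigma$. The field equations are equivalent to the constraints
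\be\label{con}
\sigma'=k\sigma,\qquad Q'=r^2jp,\qquad S'=\sigma w,
\ee
where
\be
k=\frac r4(\eta'^2+p^2),\qquad w=3r^2U-\frac{Q^2}{4r^2G},
\ee
together with
\be\label{phi}
\phi'=\frac{\sigma Q}{r^2G},\qquad Sp=rj\phi,
\ee
\be\label{eta}
(rS\eta')'=-6r^2\sigma U_\eta-\frac{\sigma Q^2G_\eta}{2r^2G^2}-\frac{r^3\phi^2J_\eta}{2S}.
\ee
Here (\ref{phi}) defines the electric flux $Q$ and the auxiliary variable $p$.

By a \emph{solution} we mean one with $S>0$ outside a regular horizon $r=h$, where $S(h)=\phi(h)=0$ and $S'(h)>0$. At infinity we require $\sigma\to1$, $Q\to\rho\ge0$, $\phi\to\mu$ and $\eta\sim\langle O\rangle r^{-\lambda_+}$, where $\lambda_\pm=\frac32\pm\sqrt{\frac94+m^2}$. Thus the scalar operator is not sourced. The temperature and entropy density are $T=S'(h)/(4\pi h)$ and $s=4\pi h^2$. Since $\phi'$ has the sign of $Q$ and $Q'$ that of $J\phi$, every solution has $0\le Q\le\rho$. If $\rho>0$, then $\phi>0$ for $r>h$.

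We now keep only the constraints. A \emph{configuration} is a triple $X=(h,\eta,p)$ with $h>0$, $\eta(\infty)=0$ and
\be
\|X\|^2=\int_h^\infty r^4(\eta'^2+p^2)\,dr<\infty .
\ee
Then $\eta=o(r^{-3/2})$. Expanding $\int(r^2\eta'+\frac32r\eta)^2\ge0$ gives Hardy's inequality
\be\label{hardy}
\tfrac94\int_R^\infty r^2\eta^2+\tfrac32R^3\eta(R)^2\le\int_R^\infty r^4\eta'^2,\qquad R\ge h .
\ee
For given $\rho$, we define $\sigma,Q,S$ by (\ref{con}) with $\sigma(\infty)=1$, $Q(\infty)=\rho$, $S(h)=0$. With $\tau=4\pi T$, set
\be\label{F}
M=\lim_{r\to\infty}(r^3-S)=h^3+\int_h^\infty(3r^2-\sigma w)\,dr,\qquad F[X]=2M-\tau h^2 .
\ee
The integral converges by (\ref{hardy}). Every solution is a configuration. For a solution of temperature $T$, the energy density is $2M$ and $F$ is the free energy at fixed $\rho$ used in \cite{AR}. We write $f(T,\rho)=\inf_XF[X]$, and $\fRN$ for the free energy of RN. Under $r\to\ell r$, the quantities $p,T,\rho,M$ scale as $\ell^{-1},\ell,\ell^2,\ell^3$.

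One identity will be used repeatedly. Let $\cN(r)$ be locally absolutely continuous, with $\cN=r^3-M_*+o(1)$ at infinity. Integrating $(\sigma\cN-S)'$ and using $1-\sigma=o(r^{-3})$ gives
\be\label{ident}
M-M_*=\sigma(h)\cN(h)+\int_h^\infty\sigma\,(\cN'+k\cN-w)\,dr .
\ee
For example, $N=S/\sigma$ obeys $N'+kN=w$. Suppose that $N\geq 0$, and take a second configuration with the same $h$, possibly in another model. Applying (\ref{ident}) to it with $\cN=N$ shows that
\be\label{mono}
\tilde k\le k,\quad \tilde w\ge w\qquad\Longrightarrow\qquad\tilde M\le M .
\ee

\section{The phase transition}

Let $T_0\ge0$ be the temperature below which RN is linearly unstable; it is defined precisely in section 3.2. It depends only on $c,m,q$ and $\rho$, and it is positive if
\be\label{ads2}
m^2-12c-2q^2<-\tfrac32 .
\ee
Throughout, $C$ denotes a positive constant that may change from line to line, and $A\asymp B$ means $B/C\le A\le CB$. The general results hold for every admissible model.

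\begin{theorem}\label{T1}
For all $T>0$ and $\rho\ge0$, the infimum $f(T,\rho)$ is attained. Every minimizer is a solution of temperature $T$. It is either RN, or it has $\langle O\rangle\ne0$ and $\eta$ without zeros.
\end{theorem}

\begin{theorem}\label{T2}
For $\rho>0$ there is a finite $T_c\ge T_0$, proportional to $\sqrt\rho$, with the following properties.
\begin{enumerate}
\item[(i)] For $T>T_c$ the only minimizer is RN.
\item[(ii)] For every $0<T<T_c$ all minimizers have hair, and $f<\fRN$.
\item[(iii)] If $T_c>0$, one of two cases occurs. Either RN coexists at $T_c$ with a hairy minimizer and the entropy jumps, or $\langle O\rangle\to0$ as $T\uparrow T_c$ and $T_c=T_0$.
\item[(iv)] $T_c$ does not decrease when $G$, $U$ or $J$ is increased pointwise.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{T3}
Suppose $T_0>0$, and replace $U$ by $U-v|\eta|^\alpha$ with $v\ge0$. There is a finite $v_*\ge0$ such that the transition is first order, with $T_c>T_0$, for $v<v_*$. For $v>v_*$ one has $T_c=T_0$, and as $T\uparrow T_c$
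\be\label{expo}
|\langle O\rangle|\asymp(T_c-T)^{\frac1{\alpha-2}},\qquad
\fRN-f\asymp(T_c-T)^{\frac\alpha{\alpha-2}} .
\ee
\end{theorem}

Theorem \ref{T2}(iii) proves conjecture 2. Theorem \ref{T3} proves conjecture 1 (take $\alpha=4$) for every $c,m,q$ with $T_0>0$, and conjecture 4 (take $\alpha$ non-integer). With $\alpha=3$ it proves conjecture 3 for models with $\eta\ge0$ in the range $v>v_*$: the higher terms can move $v_*$ but do not affect the exponent.

\subsection{Existence of the equilibrium state}

We prove Theorem \ref{T1} in five steps.

\emph{Step 1: a lower bound on the mass.} Let $P=1+\frac38\eta^2$ and $\Lambda=r^3\sigma P-S$. Define $\delta>0$ by $1-\delta=3/(6-16u)$. By (\ref{Ubound}) and a completion of the square,
\be
\Lambda'/\sigma\ \ge\ 3\big(\tfrac38-u\big)r^2\eta^2+\tfrac34r^3\eta\eta'+r^3k\ \ge\ \delta r^3k .
\ee
Since $\Lambda(h)\ge h^3\sigma(h)$ and $\Lambda(\infty)=M$, we obtain
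\be\label{pos}
0<\Lambda(r)\le M,\qquad M\ge h^3\sigma(h)+\delta\int_h^\infty r^3\sigma'\,dr\ge\delta h^3 .
\ee

\emph{Step 2: choice of the horizon.} Restricting $X$ to $r\ge h'$ changes $F$ by
\be\label{cut}
2S(h')-\tau(h'^2-h^2).
\ee
Choose $h'\geq h$ to minimize this expression. The new configuration has no larger $F$, and it satisfies
\be\label{red}
S(r)\ge\tfrac\tau2(r^2-h^2)\qquad\text{for all } r\ge h .
\ee
We may therefore assume (\ref{red}) along a minimizing sequence. Every minimizer satisfies it too.

\emph{Step 3: a priori bounds.} Let $(T,\rho)$ range over a compact set with $T>0$. Let $X$ satisfy (\ref{red}) and $F\le\fRN+1$. By (\ref{pos}), $2\delta h^3\le2M\le C+\tau h^2$, so $h$ and $M$ are bounded above.

Fix a constant $R$ with $R\ge2h$ and $R^3\ge2M/\delta$. Then (\ref{pos}) gives $\sigma(R)\ge\frac12$ and $\int_R^\infty r^4\eta'^2\le8M/\delta$. Hence $|\eta(R)|\le C$. With $\sigma_+=\sigma(h)$, the Cauchy--Schwarz inequality gives
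\be
|\eta(h)-\eta(R)|^2\le\log\frac Rh\int_h^Rr\eta'^2\le4\log\frac Rh\,\log\frac1{\sigma_+}.
\ee
On the other hand, (\ref{red}) implies $\tau h\le S'(h)\le3h^2\sigma_+\big(1+u\eta(h)^2\big)$. Therefore
\be
\tau\le Ch\,\sigma_+\Big(1+\log\frac Rh\,\log\frac1{\sigma_+}\Big).
\ee
As $\sigma_+\log(1/\sigma_+)\le1$, this bounds $h$ away from zero. It then bounds $\sigma_+$ away from zero. Using (\ref{pos}) and (\ref{hardy}) once more,
\be\label{apriori}
h\asymp1,\qquad\sigma\asymp1,\qquad\|X\|\le C,\qquad|\eta|\le Cr^{-3/2}.
\ee
These constants depend only on $u$ and on the compact set.

\emph{Step 4: passing to the limit.} Let $X_i$ be configurations as in step 3, at parameters $(T_i,\rho_i)\to(T,\rho)$. Along a subsequence $h_i\to h$, and after a rescaling by factors tending to one we may take $h_i=h$. Along a further subsequence, $(\eta_i',p_i)\to(\eta',p)$ weakly in $L^2(r^4dr)$ and $\eta_i\to\eta$ locally uniformly. Also $j(\eta_i)\to j(\eta)$ in $L^2(dr)$ by dominated convergence. Hence $Q_i\to Q$ and $w_i\to w$ locally uniformly.

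By convexity,
\be
k_i\ge\hat k_i\equiv k+\tfrac r2\big[\eta'(\eta_i'-\eta')+p(p_i-p)\big],
\ee
and $\int_h^r\hat k_i\to\int_h^rk$ locally uniformly. Since $N_i\ge0$, we have $N_i'+\hat k_iN_i\le w_i$. Integrating gives $\limsup N_i(R)\le N(R)$ for each $R$.

Now (\ref{pos}) gives $M_i\ge\sigma_i(R)\,[R^3P(\eta_i(R))-N_i(R)]$, where the bracket is positive and $\sigma_i(R)\ge1-C/R^3$. So, for large $R$,
\be
\liminf M_i\ge\big(1-C/R^3\big)\big[R^3P(\eta(R))-N(R)\big].
\ee
The right side tends to $M$ as $R\to\infty$. This proves that the infimum is attained. It also proves that $f$ is lower semicontinuous, and $f$ is upper semicontinuous because it is an infimum of continuous functions. Thus \emph{$f$ is continuous, and limits of minimizers are minimizers}.

\emph{Step 5: the field equations.} Let $X$ be a minimizer, and define $\phi$ by the first equation of (\ref{phi}) with $\phi(h)=0$. Vary $\eta$ and $p$ with compact support in $[h,\infty)$. Using $\delta\sigma=-\sigma\int_r^\infty\delta k$ and integrating by parts,
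\be
\delta M=\int_h^\infty\Big[\frac{rS}2(\eta'\delta\eta'+p\,\delta p)
-\sigma\Big(3r^2U_\eta+\frac{Q^2G_\eta}{4r^2G^2}\Big)\delta\eta
-\frac{r^2\phi}2\,(j_\eta p\,\delta\eta+j\,\delta p)\Big]dr .
\ee
This yields $Sp=rj\phi$, equation (\ref{eta}), and $rS\eta'\to0$ at the horizon. If we extend $X$ to $r<h$ by constant $\eta$ and $p=0$, formula (\ref{cut}) holds on both sides of $h$. Hence $S'(h)=\tau h$, and the temperature is $T$.

Since $S$ has a simple zero, $\phi/S$ is continuous at $h$. Write (\ref{eta}) as
\be\label{V}
(rS\eta')'=r^2V\eta,\qquad\text{so that}\qquad\eta'=\frac1{rS}\int_h^r\tilde r^2V\eta\,d\tilde r ,
\ee
with $V$ continuous. Then $\eta'$ is continuous up to the horizon. Iterating, the fields are $C^2$ there, and smooth if the couplings are.

At infinity, $S=r^3+O(1)$ and $V=m^2+O(r^{-\gamma})$ with $\gamma=\min\{2,\frac32(\alpha-2)\}$. In the variable $\log r$, (\ref{V}) is thus an integrable perturbation of a constant-coefficient equation. By Levinson's theorem \cite{CL} it has a basis of solutions $r^{-\lambda_\pm}(1+o(1))$. The decay $\eta=o(r^{-3/2})$ excludes $\lambda_-$. So there is no source, and $\langle O\rangle\neq0$ unless $\eta\equiv0$.

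Finally, flipping the signs of $\eta$ and $p$ where $\eta<0$ leaves $F$ unchanged. Hence $|\eta|$ is also $C^1$, and a zero of $\eta$ at $r>h$ would be a double zero. Such a zero, or a zero at $r=h$, forces $\eta\equiv0$ by (\ref{V}). Then $p=0$ and the solution is RN. \qed

\medskip
Appendix A shows that one number controls the size of the hair.

\begin{lemma}\label{L1}
For minimizers with $(T,\rho)$ in a compact set with $T>0$, put $\varepsilon=|\eta(h)|$. Then $\|X\|\le C\varepsilon$, $|\eta|\ge\varepsilon/2$ on $[h,h+1/C]$, and $|\langle O\rangle|\asymp\varepsilon$. The first two bounds are uniform in $v\ge0$ for the models of Theorem \ref{T3}.
\end{lemma}

\subsection{The normal phase}

By scaling, we may choose units in which the RN brane at the given $(T,\rho)$ has $h=1$. Then
\be\label{line}
\rho^2=\xi,\qquad\tau=3-\frac\xi4,\qquad\fRN=\frac{3\xi}4-1,\qquad0\le\xi<12 .
\ee
The ratio $T/\sqrt\rho=(12-\xi)/(16\pi\xi^{1/4})$ decreases from $\infty$ to $0$ as $\xi$ increases.

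Consider a configuration with $h=1$ and charge $\rho=\sqrt y$. In (\ref{ident}) take $\cN_0=r^3-1-\frac14Q^2(1-1/r)$. This gives
\be\label{E}
E\equiv M-1-\frac y4=\int_1^\infty\sigma\Big[k\cN_0-\tfrac12r(r-1)Qjp-3r^2(U-1)+\frac{Q^2}{4r^2}\Big(\frac1G-1\Big)\Big]dr .
\ee
When $\|X\|$ and $\rho$ are bounded, both $1-\sigma$ and $Q-\rho$ are $O(\|X\|^2)$. Hence
\be\label{expand}
4E=\cQ_y+O(\|X\|^\alpha),\qquad|E|+|\partial_\rho E|\le C\|X\|^2,
\ee
where, with $n=r^3-1-\frac y4(1-1/r)$,
\be
\cQ_y=\int_1^\infty\Big[rn(\eta'^2+p^2)-2q\sqrt y\,r(r-1)\eta p+\Big(m^2r^2-\frac{cy}{r^2}\Big)\eta^2\Big]dr .
\ee
A configuration with general $h$, at the parameters (\ref{line}), has
\be\label{split}
F-\fRN=\Phi+2h^3E,\qquad\Phi=(h-1)^2\Big[2h+1+\frac{\xi(h+2)}{4h}\Big].
\ee
Here $E$ is evaluated on the configuration rescaled to unit horizon, for which $y=\xi/h^4$.

For $y<12$, the minimum of $\cQ_y$ over $p$ is attained at $p=q\sqrt y\,(r-1)\eta/n$. It equals
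\be
\cH_y[\eta]=\int_1^\infty\Big[rn\eta'^2+\Big(m^2r^2-\frac{cy}{r^2}-\frac{q^2y\,r(r-1)^2}n\Big)\eta^2\Big]dr ,
\ee
which is the quadratic form of the static scalar equation on RN. Define
\be
\xi_0=\sup\{y<12:\ \cH_y\ge0\},
\ee
and let $T_0$ be the corresponding temperature. We need four facts about $\cH_y$.

First, expanding $\int r(r^3-1)(\eta'+3\eta/2r)^2\ge0$ gives $\int r(r^3-1)\eta'^2\ge\frac94\int r^2\eta^2$. Since $n\ge(1-y/12)(r^3-1)$ and $m^2>-9/4$, it follows that $\xi_0>0$.

Second, $\cH_y$ is concave in $y$, because $n$ is affine and $y/n$ is convex. Hence
\be\label{gap}
\cH_y\ge\Big(1-\frac y{\xi_0}\Big)\Big(m^2+\frac94\Big)\int_1^\infty r^2\eta^2\qquad(y<\xi_0).
\ee

Third, at $y=12$ the integrand near $r=1$ is $6(r-1)^2\eta'^2+(m^2-12c-2q^2)\eta^2$. The sharp Hardy constant is $1/4$, so (\ref{ads2}) implies $\xi_0<12$. This is the familiar $AdS_2$ criterion \cite{HHH,DH}.

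Fourth, for $y<12$ the associated Sturm--Liouville operator on $L^2(r^2dr)$ has essential spectrum $[m^2+\frac94,\infty)$. So if $\xi_0<12$, zero is its lowest eigenvalue at $y=\xi_0$. The eigenfunction $\psi_0$ is positive, regular at the horizon, and decays as $r^{-\lambda_+}$. By concavity,
\be\label{neg}
\cH_y[\psi_0]\le-(y-\xi_0)/C\qquad(\xi_0<y<12).
\ee
Evaluating $\cH$ on $\psi_0$ also shows that a positive $T_0$ increases strictly with $c$, $q^2$ and $-m^2$.

Linear stability has the following nonlinear consequence. It is a charged Penrose inequality; see \cite{EH,XY} for such inequalities in holography.

\begin{proposition}\label{P1}
Let $-\frac94<\bar m^2\le0$ and $\bar c\ge0$. Suppose that a configuration has $|Q|\le\rho$, and that on the range of $\eta$
\be\label{major}
U\le1-\frac{\bar m^2}{12}\eta^2,\qquad\frac1G\ge1-\bar c\eta^2,\qquad J\le\bar q^2\eta^2 .
\ee
If $y=\rho^2/h^4$ satisfies $y<12$ and $y\le\xi_0(\bar c,\bar m,\bar q)$, then $M\ge h^3+\rho^2/(4h)$.
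\end{proposition}

\begin{proof}
Set $h=1$. Let $\psi$ be the horizon-regular solution of the linear equation for $\cH_y$, with the barred parameters. It has no zero. Otherwise, cutting it off at its first zero would give a non-smooth minimizer of the nonnegative form $\cH_y$. The function $K=-rn\psi'/(4\psi)$ obeys $K(1)=0$ and
\be\label{ric}
K'=\frac{4K^2}{rn}+\frac14\Big(-\bar m^2r^2+\frac{\bar cy}{r^2}+\frac{\bar q^2y\,r(r-1)^2}n\Big).
\ee
Thus $K\ge0$. Where $K>0$ we have $(1/K)'\le-4/r^4$, so $K\le\frac34r^3$.

Use (\ref{ident}) with $\cN=\cN_0+K\eta^2$, which satisfies $\cN\ge n$. Completing the squares in $\eta'$ and $p$ gives
\[
2K\eta\eta'-\tfrac12r(r-1)Qjp+kn\ge-\frac{4K^2\eta^2}{rn}-\frac{r(r-1)^2Q^2J}{4n}.
\]
By (\ref{major}) and (\ref{ric}), $\cN'+k\cN-w\ge0$.
\end{proof}

\subsection{The critical temperature}

We prove Theorem \ref{T2}. Along the line (\ref{line}), the function $\Delta(\xi)=f-\fRN$ is continuous and nonpositive.

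\emph{$\Delta$ vanishes for small $\xi$.} For $\xi\in[0,1]$, minimizers obey (\ref{apriori}). On this bounded range of $\eta$, (\ref{major}) holds with $\bar m^2=-12u$ and suitable constants $\bar c,\bar q$. For small $\xi$, the ratio $\xi/h^4$ is small, so Proposition \ref{P1} gives $E\ge0$. Then $\Delta\ge0$ by (\ref{split}).

\emph{$\Delta$ is concave.} Let $(h,\eta,p)$ be a minimizer at $\xi_*>0$. For other values of $\xi$ use the configuration $(h,\eta,\sqrt{\xi/\xi_*}\,p)$, whose flux is $\sqrt{\xi/\xi_*}\,Q$. Let $D(\xi)$ be its value of $F-\fRN$. Then $D\ge\Delta$, with equality at $\xi_*$.

For this family, $\sigma=e^{-A-\xi B}$ and $w=w_0-\xi w_1$. The functions $A,B,w_0,w_1$ do not depend on $\xi$, and
\be
B=\frac1{4\xi_*}\int_r^\infty\tilde rp^2\,d\tilde r\ge0,\qquad w_1\ge0 .
\ee
Both $\tau$ and $\fRN$ are affine in $\xi$, which is the reason for using the line (\ref{line}). Hence
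\be\label{concave}
D''(\xi_*)=-2\int_h^\infty\big(B^2S'+2\sigma Bw_1\big)dr=-4\int_h^\infty B\big(|B'|S+\sigma w_1\big)dr\le0 .
\ee
The inequality is strict if the minimizer has hair, since then $p\not\equiv0$.

Suppose that $\Delta$ fell below one of its chords, on an interval $[\xi_1,\xi_2]$. For small $\nu>0$, the function $\Delta-\text{chord}+\nu(\xi-\xi_1)(\xi_2-\xi)$ would have an interior minimum at some $\xi_*$. Then $D''(\xi_*)\ge2\nu$, contradicting (\ref{concave}). So $\Delta$ is concave.

\emph{Parts (i) and (ii).} It follows that there is $\xi_c\in(0,12]$ such that $\Delta=0$ for $\xi\le\xi_c$ and $\Delta<0$ for $\xi>\xi_c$. This defines $T_c$ and proves (ii). For $\xi>\xi_0$, a small multiple of $\psi_0$ with the optimal $p$ has $E<0$, by (\ref{expand}) and (\ref{neg}). So $\xi_c\le\xi_0$. A hairy minimizer at $\xi_*<\xi_c$ would give a function $D$ with a local minimum at $\xi_*$ and $D''(\xi_*)<0$. This is impossible, which proves (i).

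\emph{Part (iii).} Suppose that a hairy minimizer exists at $\xi_c$. Its function $D$ vanishes at $\xi_c$, is nonnegative to the left, and has $D''(\xi_c)<0$. So $D'(\xi_c)<0$. As $\Delta\le D$, the right derivative of $\Delta$ is negative, while its left derivative is zero. By scaling, $\partial_Tf$ jumps at $T_c$.

Otherwise RN is the only minimizer at $\xi_c$. By step 4, minimizers have $h\to1$ and $\varepsilon\to0$ as $\xi\downarrow\xi_c$, so $\langle O\rangle\to0$. If $\xi_c<\xi_0$, then (\ref{expand}), (\ref{gap}) and Lemma \ref{L1} would give $E\ge\varepsilon^2/C-C\varepsilon^\alpha>0$. This contradicts $\Delta<0$. Hence $\xi_c=\xi_0$.

\emph{Part (iv).} Take a minimizer of the model with the smaller couplings. In the other model use the same $h$ and $\eta$, with $\tilde p=pj/\tilde j$. The flux is unchanged, $\tilde k\le k$ and $\tilde w\ge w$. By (\ref{mono}), $\tilde f\le f$, while $\fRN$ is the same in both models. \qed

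\subsection{Critical exponents}

\begin{lemma}\label{L2}
Suppose that $\xi_0<12$ and that RN is the only minimizer at $\xi_0$. Suppose also that, at $\xi_0$, all configurations with $|h-1|+\|X\|$ small satisfy
\be\label{crit}
F-\fRN\ge\frac1C\int_1^2(r-1)\,|\eta(hr)|^\alpha dr .
\ee
Then $T_c=T_0$ and (\ref{expo}) holds.
\end{lemma}

\begin{proof}
Since $\Delta(\xi_0)=0$, we have $\xi_c=\xi_0$. Let $t=\xi-\xi_0>0$ be small, so that $t\asymp T_c-T$. The trial field $a\psi_0$ gives $\Delta\le-ta^2/C+Ca^\alpha$. Taking $a^{\alpha-2}$ to be a small multiple of $t$,
\be\label{up}
\Delta\le-t^{\alpha/(\alpha-2)}/C .
\ee
A minimizer at $\xi$ tends to RN as $t\to0$, and $\|X\|\le C\varepsilon$. From $\Delta\le0$ and (\ref{split}) we get $(h-1)^2\le C\varepsilon^2$.

Evaluate the same triple $(h,\eta,p)$ at $\xi_0$. By (\ref{expand}) and (\ref{split}), $F-\fRN$ changes by at most $Ct\varepsilon^2$. So (\ref{crit}) and Lemma \ref{L1} give
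\be\label{low}
\Delta\ge\varepsilon^\alpha/C-Ct\varepsilon^2 .
\ee
Together, (\ref{up}) and (\ref{low}) imply $\varepsilon^{\alpha-2}\le Ct$ and $t\varepsilon^2\ge t^{\alpha/(\alpha-2)}/C$. Hence $\varepsilon\asymp t^{1/(\alpha-2)}$ and $-\Delta\asymp t^{\alpha/(\alpha-2)}$. Lemma \ref{L1} converts $\varepsilon$ into $|\langle O\rangle|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
All the deformed models have the same $u$ and $\xi_0$. Their free energy functionals are
\be\label{Fv}
F_v=F_0+6v\int_h^\infty\sigma r^2|\eta|^\alpha dr .
\ee
Let $X$ minimize $F_v$ at $\xi_0$. The bounds (\ref{apriori}) are uniform in $v$. Since $\cQ_{\xi_0}\ge0$, equations (\ref{expand}) and (\ref{split}) give
\[
F_0[X]-\fRN\ge(h-1)^2-C|h-1|\,\|X\|^2-C\|X\|^\alpha\ge-C\|X\|^\alpha ,
\]
where we used $\alpha\le4$. Lemma \ref{L1} then gives $0\ge F_v[X]-\fRN\ge(v/C-C)\,\varepsilon^\alpha$. So $X$ is RN when $v$ is large.

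By (\ref{Fv}), the set of $v\ge0$ for which $\inf F_v=\fRN$ at $\xi_0$ is closed and contains all larger values. It is therefore an interval $[v_*,\infty)$.

For $v<v_*$ we have $\xi_c<\xi_0$, and the transition is first order by Theorem \ref{T2}(iii). For $v>v_*$ we have $F_v-\fRN\ge6(v-v_*)\int\sigma r^2|\eta|^\alpha$ at $\xi_0$. This gives (\ref{crit}) and shows that a minimizer has $\eta\equiv0$. Lemma \ref{L2} applies.
\end{proof}

\section{Examples}

In this section $U=1+\eta^2/6$, and $J=q^2\eta^2$ unless stated otherwise.

\subsection{Model with $G=1$}

The HHH model satisfies (\ref{ads2}) for every $q$. It therefore has a hairy solution with less free energy than RN at every temperature $0<T<T_0$. The same conclusion holds for the M-theory model of \cite{GSW}.

For the HHH model, Proposition \ref{P1} applies with the true parameters $c,m,q$. Thus, for every $q$, no solution has less energy than a linearly stable RN brane of the same entropy and charge. The comparison at fixed temperature is harder, because a competitor may have a smaller horizon. It is carried out in appendix B.

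\begin{theorem}\label{T4}
For $q\ge4$ the HHH model satisfies the hypotheses of Lemma \ref{L2} with $\alpha=4$. The transition occurs at $T_0$ and is second order, with $|\langle O\rangle|\asymp(T_c-T)^{1/2}$ and $\fRN-f\asymp(T_c-T)^2$.
\end{theorem}

\subsection{Model with $J=q^2\eta^2+c_4\eta^4$}

This model, with $G=1$, shows that $v_*$ can be positive. Fix $\xi>0$ and $h=1$. Take $\eta$ to be $a$ times a fixed cutoff function equal to one on $[1,2]$. Let $Q=\rho(r-1)$ on $[1,2]$ and $Q=\rho$ beyond.

As $c_4\to\infty$ we have $p=Q'/(r^2j)\to0$. So $M\to1+\int Q^2/(4r^2)+O(a^2)$, which is less than $1+\rho^2/4$ for small $a$. Since $\xi$ was arbitrary, $T_c\to\infty$ while $T_0$ stays fixed. The transition is therefore first order for large $c_4$, as found numerically in \cite{Franco}.

\subsection{The three models of Aprile and Russo}

For $G=(1+b|\eta|^\alpha)^{-1}$, with $b>0$ and $2<\alpha\le4$, the functional is
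\be
F=F_{\rm HHH}+\frac b2\int_h^\infty\frac{\sigma Q^2}{r^2}\,|\eta|^\alpha dr ,
\ee
and $\xi_0$ is that of the HHH model. For $q\ge4$, Theorem \ref{T4} shows that RN is the only minimizer at $\xi_0$. The second term supplies (\ref{crit}). Hence $\beta=1/(\alpha-2)$ for every $b>0$. This is the law that \cite{AR} fitted numerically in the probe limit.

For $G=(1+b\eta^2)^{-1}$, Theorem \ref{T2}(iv) shows that $T_c$ is nonincreasing in $b$, whatever the order of the transition. By (\ref{ads2}), it is positive for $0\le b<(1+4q^2)/24$.

For $G=\cosh\eta$ we have $c=\frac12$. So for every $q$ there is a condensed phase, and $T_c$ lies strictly above the instability temperature of the HHH model.

\section{Conductivity}

We check that the hairy solutions superconduct. At zero frequency, the equation for $A_x=a(r)$ derived in \cite{AR} reads
\be
\Big(\frac{GS}r\,a'\Big)'=\sigma\Big(J+\frac{Q^2}{r^4}\Big)a .
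\ee
Take the regular solution with $a(\infty)=1$. The conductivity has a pole $i\mathcal D/\omega$, with
\be\label{D}
\mathcal D=\lim_{r\to\infty}r^2a'=\int_h^\infty\Big[\frac{GS}r\,a'^2+\sigma\Big(J+\frac{Q^2}{r^4}\Big)a^2\Big]dr .
\ee
A normal charged fluid also has such a pole, of weight $\rho^2/(Ts+\mu\rho)$, because momentum is conserved. We must show that $\mathcal D$ exceeds this value.

Put $Y=\sigma S/r^3$ and $W=Ts+\phi Q$. The conserved charge of \cite{GN,AR}, evaluated at the horizon, gives $Y'=\sigma W/r^4$. From (\ref{con}) and (\ref{phi}), $YQ'=\sigma J\phi$. Using these relations, the integrand of (\ref{D}) equals
\be
\Big(\frac{YQ^2a^2}W\Big)'+\frac{GS}r\Big(a'-\frac{\sigma Q^2a}{r^2GW}\Big)^2+\sigma J\Big(\frac{Ts}W\Big)^2a^2 .
\ee
Since $Y(h)=0$ and $Y(\infty)=1$,
\be
\mathcal D-\frac{\rho^2}{Ts+\mu\rho}\ \ge\ \int_h^\infty\sigma J\Big(\frac{Ts}W\Big)^2a^2\,dr .
\ee
The right side is positive for every hairy solution. So there is a superfluid contribution to the pole at every $0<T<T_c$.

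\section{Concluding remarks}

For every admissible model, the back-reacted equilibrium state exists at all positive temperatures, and the normal phase gives way to the condensed phase at most once. Under (\ref{ads2}) it does so exactly once. Since $f$ is an infimum of affine functions of $T$, the equilibrium specific heat is nonnegative.

The comparison is among planar, isotropic configurations at fixed charge density, so we have not excluded striped phases. We have not proved that the hairy minimizer is unique. Indeed, further transitions inside the condensed phase are compatible with our theorems. We have also not treated the limit $T\to0$, the borderline value $v=v_*$, or couplings that are not even when $\eta$ takes both signs. The order of the transition at fixed temperature is not determined here for the HHH model with $q<4$, nor for the first and third examples of \cite{AR}.

Some condition like (\ref{Ubound}) appears to be necessary. In certain supergravity models with exponentially growing $U$, the hairy branch is found numerically to extend to high temperature instead \cite{retro}. It would be interesting to identify the largest class of potentials for which Theorem \ref{T2} holds.

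\appendix

\section{Proof of Lemma \ref{L1}}

By (\ref{pos}), (\ref{red}) and (\ref{apriori}), minimizers satisfy $|S-r^3|\le C$ and $S\ge r^2(r-h)/C$. Since $0\le Q\le\rho$, we also have $0\le\phi\le C(1-h/r)$. The function $V$ in (\ref{V}) therefore obeys
\be\label{Vb}
|V|\le C,\qquad V\ge m^2-Cr^{-\gamma}.
\ee

These bounds are uniform in $v$. The deformation adds to $V$ the nonnegative term $6\alpha v\sigma|\eta|^{\alpha-2}$, and the rest of $V$ obeys (\ref{Vb}) uniformly. At a maximum of a nonzero $|\eta|$, equation (\ref{V}) gives $V\le0$. This also holds if the maximum is at the horizon, where $hV\eta=S'\eta'$. Hence $v\sup|\eta|^{\alpha-2}\le C$, and the added term is bounded.

On any fixed interval $[h,R]$, the integral form of (\ref{V}) gives $|\eta'(r)|\le C\sup_{[h,r]}|\eta|$. By Gronwall's inequality, $|\eta|+|\eta'|\le C\varepsilon$ there. In particular $|\eta|\ge\varepsilon/2$ on $[h,h+1/C]$.

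Multiplying (\ref{V}) by $\eta$ and integrating gives
\be
\int_R^\infty\big(rS\eta'^2+r^2V\eta^2\big)dr=-RS\eta\eta'\big|_{r=R}\le C\varepsilon^2 .
\ee
Choose $R$ large and fixed. By (\ref{hardy}), (\ref{Vb}) and $m^2>-9/4$, the left side is at least $C^{-1}\int_R^\infty r^4\eta'^2$. Also $|p|=r|j|\phi/S\le C|\eta|/r^2$. Thus $\|X\|\le C\varepsilon$.

For a fixed model, $|V-m^2|\le Cr^{-\gamma}$ uniformly, so the asymptotics in Levinson's theorem are uniform. Hence $|\langle O\rangle|\asymp|\eta(R)|+|\eta'(R)|$ for large fixed $R$. On $[h+1/C,R]$ the equation is regular, with bounded coefficients. So this quantity is comparable to $|\eta|+|\eta'|$ at $h+1/C$, and hence to $\varepsilon$. \qed

\section{Proof of Theorem \ref{T4}}

\emph{A bound on $\xi_0$.} We use a trial function of the type introduced in \cite{ST}. Let $\zeta=1/r$ and $\psi=\zeta\varphi$, with $\varphi=\zeta-\zeta^3/2$. Since $n\le r^3-1$,
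\be
\cH_y[\psi]\le\int_0^1\Big[(1-\zeta^3)\varphi_\zeta^2+\zeta\varphi^2-\frac{q^2y(1-\zeta)}{1+\zeta+\zeta^2}\,\varphi^2\Big]d\zeta=\frac8{15}-q^2y\,I ,
\ee
where $I=\frac{599}{240}-\frac{13}8\log3-\frac{\sqrt3\,\pi}8>0.03$. Thus $q^2\xi_0<18$, and $\xi_0<9/8$ for $q\ge4$.

\emph{A lower bound on the mass above the critical charge.} Write $\xi=\xi_0$, $\rho_0=\sqrt\xi$ and $z=1-1/r$. Let $n$ and $K$ be the functions in Proposition \ref{P1} for the HHH model at $y=\xi$. Equation (\ref{ric}) becomes
\be
K'=\frac{r^2}2+\frac Zn,\qquad Z=\frac{4K^2}r+\frac{q^2\xi}4\,r(r-1)^2 .
\ee
Using $r^3-1\ge3r^2z$, we obtain $\frac12r^2z\le K\le\frac34r^3$ and $n\ge\frac52r^2z$.

Take any configuration with $h=1$, charge $\rho$ and $Q\le3\rho_0$. Put $d=Q-\rho_0$ and
\be
\cN=n-\tfrac12\rho_0\,z\,d+K\eta^2\ \ge\ n-\xi z\ \ge\ \tfrac32r^2z .
\ee
A direct computation gives
\be
\cN'-w=\frac{d^2}{4r^2}+\frac Zn\,\eta^2+2K\eta\eta'-\tfrac12q\rho_0\,r(r-1)\eta p .
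\ee
Add $k\cN$ and complete the squares in $\eta'$ and $p$, and then in $d$:
\begin{align}
\cN'+k\cN-w&\ge\frac{d^2}{4r^2}+Z\eta^2\Big(\frac1n-\frac1\cN\Big)\nonumber\\
&=\frac{d^2}{4r^2}+\frac{Z\eta^2}{n\cN}\Big(K\eta^2-\tfrac12\rho_0\,z\,d\Big)
\ \ge\ \frac{ZK\eta^4}{n\cN}\,(1-\Gamma),
\end{align}
where $\Gamma=\xi r^2z^2Z/(4Kn\cN)$. The bounds on $K$ give $Z/K\le3r^2+9(r-1)\le\frac{21}4r^2$. Hence
\be
\Gamma\le\frac{\xi Z}{15r^2K}\le\frac98\cdot\frac{21}{60}<\frac12 .
\ee
By (\ref{ident}),
\be\label{tangent}
M\ge1+\frac\xi4+\frac{\rho_0(\rho-\rho_0)}2+\frac12\mathcal R,\qquad\mathcal R=\int_1^\infty\frac{\sigma ZK}{n\cN}\,\eta^4\,dr .
\ee

\emph{Comparison at the temperature $T_0$.} Take a configuration at $\xi_0$ with horizon $h$, and rescale it to unit horizon. Its charge becomes $\rho_0/h^2$. If the rescaled flux is at most $3\rho_0$, then (\ref{tangent}) gives
\be\label{final}
F-\fRN\ge(h-1)^2\Big[\Big(2-\frac\xi2\Big)h+1-\frac{3\xi}4\Big]+h^3\mathcal R .
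\ee
The bracket is positive because $\xi<4/3$.

The flux condition holds for all configurations close to RN. For these, $\sigma ZK/(n\cN)\ge(r-1)/C$ on $[1,2]$, so (\ref{crit}) follows with $\alpha=4$. The flux condition also holds for every solution with $h^2\ge1/3$. By (\ref{final}), the only minimizer in that range is RN.

It remains to exclude a solution with $h^2<1/3$. Multiply its $p$ and $Q$ by $3h^2<1$. By (\ref{mono}) this does not increase $M$. The rescaled charge is now $3\rho_0$, so (\ref{tangent}) applies and gives
\be
F-\fRN\ge\Big(2+\frac{5\xi}2\Big)h^3-\Big(3-\frac\xi4\Big)h^2+1-\frac{3\xi}4 .
\ee
The right side is affine in $\xi$. At $\xi=0$ it equals $(1-h)^2(1+2h)>0$. At $\xi=9/8$ its minimum over $h>0$ is
\be
\frac5{32}-\frac4{27}\,\frac{(87/32)^3}{(77/16)^2}>0.02 .
\ee
It is therefore positive at $\xi_0$, and RN is the only minimizer there. \qed

\end{document}
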